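\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\title[Forms representing forms by dominated convergence]{Forms representing forms \\ by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\ol}[1]{\overline{\mathbf{#1}}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\hs}{\hat{\mathbf{h}}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\rank}{rank}

\begin{document}

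\begin{abstract}
We give a short, self-contained proof of Brandes's asymptotic formula for the number of identical representations
\[
F^{(\rho)}(t_1\B x_1+\ldots+t_m\B x_m)=\psi^{(\rho)}(t_1,\ldots,t_m)\qquad(1\le\rho\le R)
\]
of one system of forms by another. Weyl's inequality is obtained in a version that holds at every point and loses no logarithm. A single application of the dominated convergence theorem then yields both the asymptotic formula and the convergence of the singular series and singular integral.
\end{abstract}

\maketitle

\section{Introduction}

Which forms can be obtained from a given one by an integral linear substitution, and in how many ways? For quadratic forms this question goes back to Gauss. In higher degree the principal tool is the circle method. Building on Davenport's work on cubic forms (see \cite{dav}), Birch \cite{birch} counted the representations of integers by a system of forms in many variables, and Brandes \cite{FRF} extended his theorem to representations of forms. The purpose of this note is to give a simpler proof of her result.

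Let $F^{(1)},\ldots,F^{(R)}\in\mathbb Z[x_1,\ldots,x_s]$ and $\psi^{(1)},\ldots,\psi^{(R)}\in\mathbb Z[t_1,\ldots,t_m]$ be forms of degree $d$. For a positive integer $P$, let $N_{s,\bpsi}(P)$ count the tuples $\B x_1,\ldots,\B x_m\in\mathbb Z^s\cap[-P,P]^s$ for which
\begin{equation}\label{rep}
F^{(\rho)}(t_1\B x_1+\ldots+t_m\B x_m)=\psi^{(\rho)}(t_1,\ldots,t_m)\qquad(1\le\rho\le R)
\end{equation}
holds identically in $t_1,\ldots,t_m$. Put $r=\binom{m+d-1}{d}$, and let
\[
V=\Big\{\B x\in\mathbb C^s:\ \rank\big(\partial F^{(\rho)}(\B x)/\partial x_i\big)_{i,\rho}<R\Big\}
\]
be the singular locus of the system in the sense of Birch. The main theorem of Brandes \cite[Theorem 1]{FRF} is an asymptotic formula for $N_{s,\bpsi}(P)$, valid when $d\ge3$, $m\ge2$ and
\begin{equation}\label{old}
s-\dim V>3\cdot2^{d-1}(d-1)R(Rr+1).
\end{equation}
Since $(R+1)r<3(Rr+1)$, it is contained in the following statement.

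\begin{thm}\label{main}
Suppose that $d\ge2$, $R\ge1$, $m\ge1$ and
\begin{equation}\label{new}
s-\dim V>2^{d-1}(d-1)R(R+1)r.
\end{equation}
Then, as $P\to\infty$,
\[
N_{s,\bpsi}(P)=P^{ms-Rrd}\chi_\infty\prod_{p\text{ prime}}\chi_p(\bpsi)+o\big(P^{ms-Rrd}\big),
\]
where the constants $\chi_\infty$ and $\chi_p(\bpsi)$ are nonnegative and the product converges absolutely.
\end{thm}

The constants are the usual real and $p$-adic densities. The proof also gives a formula \eqref{uniform} that is uniform in $\bpsi$, so that the target forms may grow with $P$. The milder hypothesis \eqref{new} is itself due to Brandes \cite{def}, who treats $R=1$ and records the bound for systems, and the case $m=1$ is due to Birch. Our contribution therefore lies in the proof. For points on a single hypersurface, Diao and Wurzinger \cite{DW} have recently reduced Birch's number of variables substantially, by an argument that relies on Deligne's estimates.

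\medskip

Once Weyl's inequality is available, the proof in \cite{FRF} still has several stages. It dissects the torus into major and minor arcs, prunes the major arcs, and constructs a small common denominator for $r$ different rational approximations. It then approximates the exponential sum, with an explicit error, on a second family of major arcs. Finally, it proves separate bounds for the complete sums and for the oscillatory integrals. The sequel \cite{def} also works within Birch's framework.

We replace all of these stages by one limiting argument, Lemma \ref{limit}. Every point of the torus is assigned to a best rational approximation. In coordinates centred at these rational points, the exponential sum converges pointwise by the definition of the Riemann integral, so all that is needed is an integrable majorant independent of $P$. The usual pointwise versions of Weyl's inequality, such as \cite[Lemma 3.3]{BP}, do not provide one, because they lose a power of $\log P$. This loss comes from a harmonic sum, and it disappears if the inequality is first raised to a power $\lambda>1$. The cost is an arbitrarily small decrease in the exponent, which the strict inequality \eqref{new} absorbs. Like \cite[Theorem 1]{FRF}, our theorem asserts no rate of convergence.

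Several ingredients are borrowed, although we include their proofs. The idea of differencing so as to isolate one coefficient of \eqref{rep} at a time is that of Brandes \cite{FRF}. Lemma \ref{geom} and the use of a non-vanishing minor in Lemma \ref{weyl} come from Birch \cite{birch}. Lemma \ref{shrink} is a shifted version of Davenport's shrinking lemma \cite[Lemma 12.6]{dav}. Its proof rests on the observation, due to Bernert \cite[\S6]{bernert}, that the short vectors of the relevant lattice span a space of at most half the dimension; where he continues with residue classes, we use a covering. Our partition of the torus is a relative of the Farey dissection, and viewing the singular series and integral together as a single integral is familiar from adelic accounts of the circle method such as \cite{lachaud}.

\begin{rem}
In \cite{FRF} the set $V$ is described as the intersection of the singular loci of the individual forms. For $R=1$ this agrees with our definition. For $R\ge2$ it has to be read as Birch's locus, which is the one that enters the proof there through \cite[Lemma 3.3]{birch}. Indeed, with the literal reading the theorem would fail for $\bpsi=\B 0$ and the pair of non-singular forms
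\[
F^{(1)}=F^{(2)}=\sum_{i\le s/2}\big(x_i^d-x_{s/2+i}^d\big)\qquad(s\text{ even}),
\]
for which Cauchy's inequality gives $N_{s,\B 0}(P)\gg P^{ms-rd}$. One could also interpret $V$ in \eqref{old} as $V\cap\{F^{(1)}=\ldots=F^{(R)}=0\}$. This lowers the dimension by at most $R$, so \eqref{new} still follows and Theorem \ref{main} applies.
\end{rem}

\section{Notation and Setting}

For a real vector $\B y$ we write $|\B y|$ for the maximum norm and $\|\B y\|$ for the distance, in this norm, to the nearest integer vector. We put $e(x)=e^{2\pi ix}$ and $\sigma=s-\dim V$, and we assume \eqref{new} throughout. Implied constants may depend on the forms $F^{(\rho)}$, on $m$, and on the exponents $\lambda$ and $\kappa$ below, but on nothing else.

Let $J$ be the set of the $r$ tuples $\B j=(j_1,\ldots,j_d)$ with $1\le j_1\le\ldots\le j_d\le m$. With $t_{\B j}=t_{j_1}\cdots t_{j_d}$ and $\ol x=(\B x_1,\ldots,\B x_m)$, expand
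\begin{equation}\label{expand}
F^{(\rho)}(t_1\B x_1+\ldots+t_m\B x_m)=\sum_{\B j\in J}G^{(\rho)}_{\B j}(\ol x)\,t_{\B j}
\end{equation}
and $\psi^{(\rho)}=\sum_{\B j}n^{(\rho)}_{\B j}t_{\B j}$. The $G^{(\rho)}_{\B j}$ are forms of degree $d$ with integer coefficients, and \eqref{rep} becomes a system $\B G(\ol x)=\B n$ of $Rr$ equations. A vector $\ba\in\mathbb R^{Rr}$ will be split into $r$ blocks $\ua_{\B j}=(\alpha^{(1)}_{\B j},\ldots,\alpha^{(R)}_{\B j})\in\mathbb R^R$. In terms of the normalised exponential sum
\[
f_P(\ba)=P^{-ms}\sum_{|\ol x|\le P}e\big(\ba\cdot\B G(\ol x)\big),
\]
orthogonality gives
\begin{equation}\label{orth}
N_{s,\bpsi}(P)=P^{ms}\int_{\mathbb R^{Rr}/\mathbb Z^{Rr}}f_P(\ba)e(-\ba\cdot\B n)\D\ba.
\end{equation}

Let $\Phi^{(\rho)}(\B h_1,\ldots,\B h_d)$ be the $d$-fold derivative of $F^{(\rho)}$ in the directions $\B h_1,\ldots,\B h_d$. This is a symmetric multilinear form with integer coefficients, and it equals the $d$-fold difference of $F^{(\rho)}$ with these increments. For $\hs=(\B h_1,\ldots,\B h_{d-1})$, let $B(\hs)$ be the $s\times R$ matrix with entries $\Phi^{(\rho)}(\hs,\B e_i)$, where $\B e_1,\ldots,\B e_s$ are the unit vectors.

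Write $\Delta_{i,\B h}$ for the difference operator associated to the shift $\B x_i\mapsto\B x_i+\B h$. This shift moves the argument of $F^{(\rho)}$ in \eqref{expand} by $t_i\B h$. Hence, for $\B j\in J$, the operator $\Delta_{j_d,\B h_d}\cdots\Delta_{j_1,\B h_1}$ sends the left hand side of \eqref{expand} to $t_{\B j}\Phi^{(\rho)}(\B h_1,\ldots,\B h_d)$. On comparing coefficients we obtain
\begin{equation}\label{isolate}
\Delta_{j_d,\B h_d}\cdots\Delta_{j_1,\B h_1}(\ba\cdot\B G)=\B h_d\cdot B(\hs)\ua_{\B j}.
\end{equation}

The locus $V$ enters only through the following lemma.

\begin{lem}\label{geom}
For $H>0$, the number of integral $\hs$ with $|\hs|\le H$ and $\rank B(\hs)<R$ is $O\big((1+H)^{(d-1)s-\sigma}\big)$.
\end{lem}

\begin{proof}
The rank condition defines an algebraic cone $\mathfrak V\subseteq\mathbb C^{(d-1)s}$, and every irreducible component of $\mathfrak V$ contains the origin. As $B(\B x,\ldots,\B x)$ is $(d-1)!$ times the Jacobian matrix at $\B x$, the diagonal $\B h_1=\ldots=\B h_{d-1}$ meets $\mathfrak V$ in a copy of $V$. A non-empty intersection of an irreducible affine variety with a linear space of codimension $c$ has codimension at most $c$ in that variety \cite[Proposition I.7.1]{hart}. Thus
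\[
\dim\mathfrak V\le\dim V+(d-2)s=(d-1)s-\sigma.
\]
By Noether normalisation, some linear map to $\mathbb C^{\dim\mathfrak V}$ with integer coefficients has fibres of bounded size on $\mathfrak V$. It takes $O((1+H)^{\dim\mathfrak V})$ values at the points in question, and the lemma follows.
\end{proof}

\section{Weyl differencing}

We begin with the shrinking lemma.

\begin{lem}\label{shrink}
Let $L$ be a real symmetric $s\times s$ matrix, and let $\bg\in\mathbb R^s$. Suppose that $X,Y>0$, $XY\le2$ and $0<Z\le1$. Then
\begin{multline*}
\card\{\B h\in\mathbb Z^s:|\B h|\le X,\ \|L\B h-\bg\|\le Y\}\\
\ll Z^{-s}\card\{\B h\in\mathbb Z^s:|\B h|\le ZX,\ \|L\B h\|\le ZY\},
\end{multline*}
where the implied constant depends only on $s$.
\end{lem}

\begin{proof}
Consider the lattice
\[
\Lambda=\big\{\big(\B h/X,\,(L\B h-\B y)/Y\big):\B h,\B y\in\mathbb Z^s\big\}\subset\mathbb R^{2s}
\]
and the non-degenerate bilinear form $\omega((\B u,\B w),(\B u',\B w'))=\B u\cdot\B w'-\B u'\cdot\B w$. Since $L$ is symmetric, the value of $\omega$ at two points of $\Lambda$ is $(\B h'\cdot\B y-\B h\cdot\B y')/(XY)$. It is therefore either zero or of modulus at least $1/2$. If both points have norm at most $1/(3s)$, then it must be zero. So the points of $\Lambda$ of norm at most $1/(3s)$ span a subspace $W$ on which $\omega$ vanishes identically, and this forces $\dim W\le s$.

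For each $\B h$ counted on the left, choose $\B y\in\mathbb Z^s$ with $|L\B h-\bg-\B y|\le Y$. The resulting points of $\Lambda$ lie in a cube of side $2$, which we cut into $O(1)$ cubes of side $1/(3s)$. In each of these, the points lie in a bounded part of a single translate of $W$. Hence they can be divided into $O(Z^{-s})$ classes of diameter at most $Z$. Subtracting one member of a class from all its members produces distinct vectors $\B h$ counted on the right.
\end{proof}

For $\ua\in\mathbb R^R$ and $H>0$, put
\[
\mathcal A(\ua,H)=\big\{\hs\in\mathbb Z^{(d-1)s}:|\hs|\le2H,\ \|B(\hs)\ua\|\le H^{d-1}P^{-d}\big\}.
\]

\begin{lem}\label{diff}
Let $\lambda>1$. For all $\ba\in\mathbb R^{Rr}$, $\B j\in J$ and $0<H\le P$ we have
\[
|f_P(\ba)|^{2^{d-1}\lambda}\ll H^{-(d-1)s}\card\mathcal A(\ua_{\B j},H).
\]
\end{lem}

\begin{proof}
For a real polynomial $g$ and a product of intervals $\mathcal B\subseteq[-P,P]^{ms}$, write $E(g,\mathcal B)=P^{-ms}\sum_{\ol x\in\mathcal B}e(g(\ol x))$. Cauchy's inequality in the variables other than $\B x_i$ gives
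\[
|E(g,\mathcal B)|^2\ll P^{-s}\sum_{|\B h|\le2P}|E(\Delta_{i,\B h}g,\mathcal B_{\B h})|,
\]
where each $\mathcal B_{\B h}\subseteq\mathcal B$ is again a product of intervals. Starting from $g=\ba\cdot\B G$, apply this with $i=j_1,\ldots,j_{d-1}$ in turn, using Cauchy's inequality on the shifts already introduced. The final phase has degree at most one in $\ol x$, and by \eqref{isolate} the coefficient vector of $\B x_{j_d}$ is $B(\hs)\ua_{\B j}$. We sum the geometric series in $\B x_{j_d}$ and estimate the other sums trivially. With $w(\B y)=\prod_{i=1}^s(1+P\|y_i\|)^{-1}$, this yields
\[
|f_P(\ba)|^{2^{d-1}}\ll P^{-(d-1)s}\sum_{|\hs|\le2P}w\big(B(\hs)\ua_{\B j}\big).
\]
The sum has $O(P^{(d-1)s})$ terms, so H\"older's inequality gives
\begin{equation}\label{holder}
|f_P(\ba)|^{2^{d-1}\lambda}\ll P^{-(d-1)s}\sum_{|\hs|\le2P}w\big(B(\hs)\ua_{\B j}\big)^\lambda.
\end{equation}

Given $\B y\in\mathbb R^s$, reduce it modulo $\mathbb Z^s$ to $[-\frac12,\frac12]^s$, multiply by $P$, and round each coordinate towards zero. The result is a vector $\B k\in\mathbb Z^s$ with $\|\B y-\B k/P\|\le1/P$ and $w(\B y)\le\prod_i(1+|k_i|)^{-1}$. Since $\lambda>1$, the series $\sum_{\B k}\prod_i(1+|k_i|)^{-\lambda}$ converges. The sum in \eqref{holder} is therefore
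\[
\ll\max_{\bg\in\mathbb R^s}\card\big\{\hs:|\hs|\le2P,\ \|B(\hs)\ua_{\B j}-\bg\|\le1/P\big\}.
\]
When all of $\B h_1,\ldots,\B h_{d-1}$ except $\B h_l$ are fixed, the linear map $\B h_l\mapsto B(\hs)\ua_{\B j}$ has a symmetric matrix. We may thus apply Lemma \ref{shrink} to $\B h_l$ for $l=1,\ldots,d-1$ in turn, taking
\[
X=2P,\qquad Z=H/P,\qquad Y=Z^{l-1}/P;
\]
the shift $\bg$ is present only at the first step. This bounds the last cardinality by $O\big((P/H)^{(d-1)s}\card\mathcal A(\ua_{\B j},H)\big)$, as required.
\end{proof}

For $\uxi\in\mathbb Q^R$ let $q(\uxi)$ be the least common denominator of its entries. We measure how well $\ua\in\mathbb R^R$ can be approximated by
\begin{equation}\label{Qdef}
Q_P(\ua)=\min_{\uxi\in\mathbb Q^R}q(\uxi)\big(1+P^d|\ua-\uxi|\big).
\end{equation}
The minimum exists, because only finitely many $\uxi$ give a value below any fixed bound. For all integers $q\ge1$ and all $\underline a\in\mathbb Z^R$ we have
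\begin{equation}\label{Qbound}
1\le Q_P(\ua)\le q+P^d|q\ua-\underline a|.
\end{equation}
Dirichlet's theorem supplies $q\le P^R$ and $\underline a$ with $|q\ua-\underline a|\le1/P$, whence
\begin{equation}\label{dirichlet}
Q_P(\ua)\le P^R+P^{d-1}\le2P^{(d-1)R}.
\end{equation}

\begin{lem}\label{weyl}
Let $0<\kappa<\sigma/(2^{d-1}(d-1)R)$. For all $\ba\in\mathbb R^{Rr}$ and $\B j\in J$ we have
\[
f_P(\ba)\ll Q_P(\ua_{\B j})^{-\kappa}.
\]
\end{lem}

\begin{proof}
Suppose that $\rank B(\hs)=R$ for some $H>0$ and some $\hs\in\mathcal A(\ua_{\B j},H)$. Let $M$ be a non-singular $R\times R$ submatrix of $B(\hs)$, and put $q=|\det M|$. The entries of $M$ are $O(H^{d-1})$, so $1\le q\ll H^{(d-1)R}$, and $qM^{-1}$ is an integer matrix with entries $O(H^{(d-1)(R-1)})$. Since $\|M\ua_{\B j}\|\le H^{d-1}P^{-d}$, multiplication by $qM^{-1}$ gives $\|q\ua_{\B j}\|\ll H^{(d-1)R}P^{-d}$. By \eqref{Qbound} it follows that
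\[
Q_P(\ua_{\B j})<CH^{(d-1)R},
\]
with a constant $C\ge2$ depending only on the forms $F^{(\rho)}$.

Now define $H$ by $Q_P(\ua_{\B j})=CH^{(d-1)R}$. Then $1\ll H\le P$ by \eqref{Qbound} and \eqref{dirichlet}, and what we have just shown implies that $\rank B(\hs)<R$ for every $\hs\in\mathcal A(\ua_{\B j},H)$. For any $\lambda>1$, Lemmata \ref{geom} and \ref{diff} therefore give
\[
|f_P(\ba)|^{2^{d-1}\lambda}\ll H^{-\sigma}\ll Q_P(\ua_{\B j})^{-\sigma/((d-1)R)}.
\]
It remains to take $\lambda=\sigma/(2^{d-1}(d-1)R\kappa)$.
\end{proof}

\section{Generating functions analysis}

For $\ba\in\mathbb R^{Rr}$, let $c_P(\ba)\in\mathbb Q^{Rr}$ be the vector whose $\B j$-th block attains the minimum in \eqref{Qdef} for $\ua_{\B j}$. If there are several candidates, we take the lexicographically first. Each fibre of $c_P$ is measurable, being defined by countably many inequalities between continuous functions. Moreover, $c_P(\ba+\B z)=c_P(\ba)+\B z$ for $\B z\in\mathbb Z^{Rr}$. Hence the fibres over the points of
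\[
\mathcal Q=(\mathbb Q\cap[0,1))^{Rr}
\]
together form a fundamental domain for $\mathbb R^{Rr}/\mathbb Z^{Rr}$. For $\bxi\in\mathcal Q$ and $\bb\in\mathbb R^{Rr}$ put
\[
g_P(\bxi,\bb)=
\begin{cases}
f_P(\bxi+P^{-d}\bb)&\text{if }c_P(\bxi+P^{-d}\bb)=\bxi,\\
0&\text{otherwise.}
\end{cases}
\]
Substituting $\ba=\bxi+P^{-d}\bb$ on the fibre over $\bxi$ turns \eqref{orth} into the identity
\begin{equation}\label{unfold}
\frac{N_{s,\bpsi}(P)}{P^{ms-Rrd}}=\sum_{\bxi\in\mathcal Q}\int_{\mathbb R^{Rr}}g_P(\bxi,\bb)\,e\big(-\bxi\cdot\B n-P^{-d}\bb\cdot\B n\big)\D\bb.
\end{equation}
The limit of $g_P$ is expressed by means of
\[
S(\bxi)=q^{-ms}\sum_{\ol y\bmod q}e\big(\bxi\cdot\B G(\ol y)\big),\qquad
v(\bb)=\int_{[-1,1]^{ms}}e\big(\bb\cdot\B G(\ol u)\big)\D\ol u.
\]
Here $q$ is any positive integer with $q\bxi\in\mathbb Z^{Rr}$, and its choice does not affect $S(\bxi)$.

\begin{lem}\label{limit}
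The series $\sum_{\bxi\in\mathcal Q}|S(\bxi)|$ and the integral $\int_{\mathbb R^{Rr}}|v(\bb)|\D\bb$ are finite, and
\[
\lim_{P\to\infty}\sum_{\bxi\in\mathcal Q}\int_{\mathbb R^{Rr}}\big|g_P(\bxi,\bb)-S(\bxi)v(\bb)\big|\D\bb=0.
\]
\end{lem}

\begin{proof}
We first find a majorant. By \eqref{new}, Lemma \ref{weyl} applies with $\kappa=r\tau$ for some $\tau>R+1$. If $\ba=\bxi+P^{-d}\bb$ satisfies $c_P(\ba)=\bxi$, then $Q_P(\ua_{\B j})=q(\uxi_{\B j})(1+|\ub_{\B j}|)$ for every $\B j$. Taking the geometric mean of the $r$ bounds in Lemma \ref{weyl}, we find that
\[
g_P(\bxi,\bb)\ll\prod_{\B j\in J}q(\uxi_{\B j})^{-\tau}\big(1+|\ub_{\B j}|\big)^{-\tau}.
\]
The right hand side is independent of $P$. At most $q^R$ points of $[0,1)^R$ have denominator $q$, so on summing over $\bxi$ and integrating over $\bb$ it contributes at most
\[
\bigg(\sum_{q=1}^\infty q^{R-\tau}\int_{\mathbb R^R}\big(1+|\ub|\big)^{-\tau}\D\ub\bigg)^r<\infty.
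\]

Next we show that $g_P$ converges pointwise. Fix $\bxi$ and $\bb$, put $\ba=\bxi+P^{-d}\bb$, and let $K=\max_{\B j}q(\uxi_{\B j})(1+|\ub_{\B j}|)$. Since $Q_P(\ua_{\B j})\le K$, the $\B j$-th blocks of $\bxi$ and of $c_P(\ba)$ both have denominator at most $K$ and lie within $KP^{-d}$ of $\ua_{\B j}$. Distinct points with such denominators are at least $K^{-2}$ apart, so $c_P(\ba)=\bxi$ as soon as $P^d>2K^3$. For these $P$, and a fixed common denominator $q$ of $\bxi$, homogeneity gives
\[
g_P(\bxi,\bb)=q^{-ms}\sum_{\ol y\bmod q}e\big(\bxi\cdot\B G(\ol y)\big)
\bigg(\Big(\frac qP\Big)^{ms}\sum_{\substack{|\ol x|\le P\\ \ol x\equiv\ol y\bmod q}}e\big(\bb\cdot\B G(\ol x/P)\big)\bigg).
\]
The expression in the large parentheses is a Riemann sum, with mesh $q/P$, for a fixed continuous function. It tends to $v(\bb)$, and so $g_P(\bxi,\bb)\to S(\bxi)v(\bb)$.

The dominated convergence theorem now gives the stated limit, and shows that the product of $\sum|S|$ and $\int|v|$ is finite. Neither factor is zero, since $S(\B 0)=1$ and $v$ is continuous with $v(\B 0)=2^{ms}$. Hence both are finite.
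\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{limit}, the singular series and the singular integral
\[
\mathfrak S_{\bpsi}=\sum_{\bxi\in\mathcal Q}S(\bxi)e(-\bxi\cdot\B n),\qquad
\mathfrak J(\bnu)=\int_{\mathbb R^{Rr}}v(\bb)e(-\bb\cdot\bnu)\D\bb
\]
converge absolutely, and $\mathfrak J$ is continuous on $\mathbb R^{Rr}$. The same lemma, inserted into \eqref{unfold}, shows that
\begin{equation}\label{uniform}
N_{s,\bpsi}(P)=P^{ms-Rrd}\big(\mathfrak S_{\bpsi}\,\mathfrak J(P^{-d}\B n)+o(1)\big)
\end{equation}
uniformly in $\bpsi$. For fixed $\bpsi$ we may replace $\mathfrak J(P^{-d}\B n)$ by its limit $\chi_\infty=\mathfrak J(\B 0)$. All that remains is the standard identification of the factors as densities.

Insert the factor $\exp(-\pi\epsilon^2|\bb|_2^2)$ into the integral defining $\mathfrak J$, where $|\cdot|_2$ is the Euclidean norm, and let $\epsilon$ decrease to zero. By Fubini's theorem and the Fourier transform of the Gaussian,
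\[
\mathfrak J(\bnu)=\lim_{\epsilon\to0^+}\epsilon^{-Rr}\int_{[-1,1]^{ms}}\exp\big(-\pi\epsilon^{-2}|\B G(\ol u)-\bnu|_2^2\big)\D\ol u\ge0.
\]
In particular, $\chi_\infty\ge0$.

Finally, let $\Gamma(q)$ be the number of solutions of $\B G(\ol y)\equiv\B n\pmod q$. Orthogonality gives
\begin{equation}\label{partial}
\sum_{\substack{\bxi\in\mathcal Q\\ q\bxi\in\mathbb Z^{Rr}}}S(\bxi)e(-\bxi\cdot\B n)=q^{Rr-ms}\Gamma(q).
\end{equation}
Since $\mathfrak S_{\bpsi}$ converges absolutely, the limits
\[
\chi_p(\bpsi)=\lim_{l\to\infty}p^{l(Rr-ms)}\Gamma(p^l)\ge0
\]
exist and satisfy $\sum_p|\chi_p(\bpsi)-1|\le\sum_{\bxi}|S(\bxi)|<\infty$. By the Chinese remainder theorem, $\Gamma$ is multiplicative. Taking $q=\prod_{p\le z}p^l$ in \eqref{partial}, and letting first $l$ and then $z$ tend to infinity, we obtain $\mathfrak S_{\bpsi}=\prod_p\chi_p(\bpsi)$. Theorem \ref{main} now follows from \eqref{uniform}. \qed

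\begin{thebibliography}{9}

\bibitem{bernert}
C.~Bernert, \emph{The singular series of a cubic form in many variables and a new proof of Davenport's Shrinking Lemma}, arXiv:2310.02036.

\bibitem{birch}
B.~J.~Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem{FRF}
J.~Brandes, \emph{Forms representing forms and linear spaces on hypersurfaces}, Proc. London Math. Soc. \textbf{108} (2014), 809--835. Our references are to the version arXiv:1202.5026.

\bibitem{def}
J.~Brandes, \emph{Forms representing forms: the definite case}, arXiv:1506.05343.

\bibitem{BP}
T.~D.~Browning and S.~M.~Prendiville, \emph{Improvements in Birch's theorem on forms in many variables}, J. Reine Angew. Math. \textbf{731} (2017), 203--234.

\bibitem{dav}
H.~Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge University Press, Cambridge, 2005.

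\bibitem{DW}
Y.~Diao and L.~Wurzinger, \emph{Forms and polynomial covers in many variables}, arXiv:2611.33114.

\bibitem{hart}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, New York, 1977.

\bibitem{lachaud}
G.~Lachaud, \emph{Une pr\'esentation ad\'elique de la s\'erie singuli\`ere et du probl\`eme de Waring}, Enseign. Math. (2) \textbf{28} (1982), 139--169.

\end{thebibliography}

\end{document}
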